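\documentclass[preprint,aps,12pt,eqsecnum,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Loss of unitarity beyond leading order in the nonlocal O($N$) model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Field theories with entire form factors, defined by continuation from Euclidean space, are unitary at each order in the coupling. The nonlocal O($N$) model is also unitary at leading order in $1/N$, with the coupling summed to all orders. We show that unitarity is lost at the next order in $1/N$. The dressed auxiliary field necessarily has complex poles on the physical sheet, and we compute exactly their contribution to every singlet partial wave with even $\ell\geq 2$. In these waves the optical theorem holds below a threshold $E_*$ and fails at all but countably many energies above it. This is true at every coupling for form factors of finite order, and at all but at most one coupling otherwise. For the form factor $\exp(-\eta\Box^2)$ at weak coupling $\lambda$, the threshold is $E_*\simeq[2\ln(1/\lambda)/\eta]^{1/4}$.
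\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Higher-derivative kinetic terms soften loop integrals, which makes them attractive for the hierarchy problem and for quantum gravity. When the kinetic operator is a polynomial, as in Lee-Wick theories~\cite{lw}, the price is a set of extra poles that need their own integration rules~\cite{clop}. Multiplying the propagator by an entire function that decays at large Euclidean momentum appears to give the same benefit without that price~\cite{tomb,bo}.

A convenient testing ground is the Euclidean theory of $N$ real scalars
\begin{equation}
S=\int d^4x\left[\frac12\,\vec\phi\cdot(-\partial^2+m^2)\,\vec\phi+\frac{\lambda}{8N}\left(\vec\Phi^{\,2}-Nc_0\right)^2\right],\qquad \vec\Phi=F(-\partial^2)^{1/2}\,\vec\phi\, ,
\label{eq:action}
\end{equation}
where $c_0$ cancels the leading tadpole. An internal line with squared Euclidean momentum $z$ carries the factor
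\begin{equation}
G(z)=\frac{F(z)}{z+m^2}\, ,
\end{equation}
and the standard example is
\begin{equation}
F(z)\propto\exp(-\eta z^n)\, ,\qquad \eta>0\, .
\label{eq:exp}
\end{equation}

Carone~\cite{carone} studied this model with even $n$, adapting the large-$N$ analysis of Grinstein, O'Connell and Wise~\cite{gow}. He found that the Minkowski-space formulation violates unitarity, while the continuation of the Euclidean theory is unitary at leading order in $1/N$ and to all orders in $\lambda$. Unitarity of the Euclidean formulation has been established at every fixed order of perturbation theory for wide classes of models~\cite{ae,ps,bm,ct}, and both formulations have been examined further at one loop~\cite{bm2,kt,buon}. None of these results covers a resummed propagator running inside a loop.

There is a reason to examine that case. Shapiro~\cite{shapiro} argued that dressing a nonlocal propagator produces infinitely many complex poles, and such poles have been found in specific models~\cite{brng,blm}. It is also known that two lines with complex conjugate masses produce a real threshold. This is familiar from Lee-Wick theories~\cite{clop}, nonlocal quark models~\cite{pb} and Gribov-type propagators~\cite{ip}. When such poles are present from the start, the threshold conflicts with the optical theorem~\cite{kk,abcm,strumia}. The question is whether this conflict is forced on a theory like Eq.~(\ref{eq:action}), whose propagator has no extra poles, or whether a choice of $F$ or a cancellation can prevent it.

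We show that it is forced. Let $F$ satisfy the conditions of Sec.~\ref{sec:prelim}. If $F$ has finite order, as Eq.~(\ref{eq:exp}) does, take any $\lambda>0$. Otherwise take any $\lambda>0$ with at most one exception. Then the dressed auxiliary-field propagator has non-real poles $s=M_a^2$ on the physical sheet, and we define
\begin{equation}
E_*=2\min_a\,\re M_a\, ,\qquad \re M_a>0\, .
\label{eq:estar}
\end{equation}
Our main result concerns scattering at center-of-mass energy $E$:
\begin{quote}
{\em In every O($N$)-singlet partial wave with even $\ell\geq2$, at order $1/N$ and to all orders in $\lambda$, the optical theorem holds for $2m<E<E_*$ and fails at all but countably many $E>\max(2m,E_*)$.}
\end{quote}
In Sec.~\ref{sec:lo} we prove that the poles exist. In Sec.~\ref{sec:unitarity} we obtain the violation in closed form, Eq.~(\ref{eq:main}), and show that its terms cannot cancel. In Sec.~\ref{sec:weak} we find $E_*$ at weak coupling and explain why perturbation theory misses the effect. Sec.~\ref{sec:conc} contains our conclusions, and the Appendix contains the estimates on the self-energy.

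The pair threshold itself is the known mechanism cited above. To our knowledge, the failure of unitarity in the Euclidean formulation of this model, its independence of the form factor, and the formulas for its size and onset are new.

\section{Leading Order}\label{sec:lo}

\subsection{Preliminaries}\label{sec:prelim}

We take $m>0$. We assume that $F$ is entire and positive on the real axis, and that for some $\alpha>0$
\begin{equation}
|F(z)|\leq C\,(1+|z|)^{-2}\qquad\mbox{for }|\arg z|\leq\alpha\, .
\label{eq:decay}
\end{equation}
This covers Eq.~(\ref{eq:exp}) for every positive integer $n$. It also covers the infinite-order form factors of Ref.~\cite{tomb} that decay at least quadratically. By rescaling $\lambda$ we set $F(-m^2)=1$.

We write the interaction in terms of an auxiliary field $\sigma$, as in Refs.~\cite{carone,gow}. The choice $c_0=\int d^4k\,G(k^2)/(2\pi)^4$ removes the one-loop $\sigma$ tadpole. The dressed $\sigma$ propagator is $D(s)/N$, where
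\begin{equation}
D(s)=\frac{1}{1/\lambda+\Sigma(s)}\, ,\qquad \Sigma(-p^2)=\frac12\int\frac{d^4k}{(2\pi)^4}\,G(k^2)\,G\big((p-k)^2\big)\, .
\end{equation}
The physical sheet is the $s$ plane cut along $[4m^2,\infty)$.

It is useful to introduce the parabolic regions and the maxima
\begin{equation}
\Pi_x=\{s:\ \re\sqrt s\leq x\}\, ,\qquad {\cal F}(x)=\sup_{s\in\Pi_x}|F(-s)|\, .
\end{equation}
The real part of the principal square root does not decrease when a positive number is added to its argument. Hence $y^2-k^2\in\Pi_{|\re y|}$ for real $k$. Outside a disk of radius $x^2/\sin^2(\alpha/2)$, the region $-\Pi_x$ lies in the sector of Eq.~(\ref{eq:decay}), so ${\cal F}(x)$ is finite. We write $C_x$ for any bound that grows at most like a power of $1+x$, and set $\beta(s)=\sqrt{1-4m^2/s}$. The Appendix establishes three properties of $\Sigma$.

(a) On the physical sheet,
\begin{equation}
\Sigma=\Sigma_0+H\, ,\qquad \Sigma_0(s)=\frac{s}{32\pi^2}\int_{4m^2}^\infty\frac{\beta(t)\,dt}{t\,(t-s)}\, ,
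\end{equation}
where $H$ is entire and real on the real axis. The local bubble $\Sigma_0$ is $O(\ln|s|)$.

(b) $\Sigma(s)\to0$ as $s\to\infty$ in each $\Pi_x$, and
\begin{equation}
|\Sigma(s)|\leq C_x\left[{\cal F}(x+3m)+{\cal F}(x/2+3m)^2\right]\qquad\mbox{on }\Pi_x\, .
\label{eq:bound}
\end{equation}
In particular, $H$ has finite order if $F$ does.

(c) $\Sigma(s)>0$ for real $s\leq4m^2$, and $|\Sigma(s)|\leq\Sigma(4m^2)$ on $\Pi_{2m}$.

Property (a) gives $\im\Sigma(s+i0)=\beta/32\pi$ on the cut, so that
\begin{equation}
\rho(s)\equiv\frac1\pi\,\im D(s+i0)=-\frac{\beta(s)}{32\pi^2}\,|D(s+i0)|^2\,\theta(s-4m^2)\, .
\label{eq:rho}
\end{equation}
This is the leading-order unitarity relation of Ref.~\cite{carone}. By (a) and (c), $D$ is finite and continuous up to the real axis from either side, so there are no bound states. By (b), it has only finitely many poles in each $\Pi_x$. They come in complex conjugate pairs, and the minimum in Eq.~(\ref{eq:estar}) is attained if there are any.

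\subsection{Complex Poles}

We now show that $D$ has poles. The starting point is that $H$ is not a polynomial. Indeed, $\Sigma\to0$ as $s\to-\infty$, so $H\simeq(\ln|s|)/32\pi^2$ there.

Suppose first that $H$ has finite order, and that $f=1/\lambda+\Sigma$ has only finitely many zeros. Let $p(s)$ be the monic polynomial with the same zeros. It is positive on the real axis. The function $\psi=\ln(f/p)$ is holomorphic on the physical sheet, and we choose it real for $s\leq4m^2$. Since $\im f(t+i0)>0$ above threshold, the continuous phase $\delta(t)=\im\psi(t+i0)$ stays between $0$ and $\pi$. Following Omn\`es~\cite{omnes}, we define
\begin{equation}
\chi(s)=\frac s\pi\int_{4m^2}^\infty\frac{\delta(t)\,dt}{t\,(t-s)}\, .
\end{equation}
The imaginary part of $\psi-\chi$ vanishes on the whole real axis, so $\psi-\chi$ is entire by Schwarz reflection.

Splitting the integral at $t=r/2$ and $t=2r$ gives, for large $r$,
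\begin{equation}
|\chi(re^{i\theta})|\leq C\left(\ln r+\ln\frac1{|\sin\theta|}\right) ,\qquad \chi(-r)=O(\ln r)\, .
\end{equation}
The average of $|\chi|$ over the circle $|s|=r$ is therefore $O(\ln r)$. Because $H$ has finite order, the average of the positive part of $\re(\psi-\chi)$ grows at most like a power of $r$, so $\psi-\chi$ is a polynomial. It is $O(\ln|s|)$ on the negative axis, so it is a constant. Then $f$ is a constant times $p\,e^\chi$, and the circular average of $\ln^+|H|$ is $O(\ln r)$. This makes $H$ a polynomial, which is a contradiction. Hence $D$ has infinitely many poles for every $\lambda>0$ whenever $H$ has finite order.

For general $F$, suppose that $D$ has no poles for two different couplings. Then $\Sigma$ omits two finite values in the upper half-plane. Schottky's theorem, in the form given by Ahlfors~\cite{ahlfors}, states that a holomorphic function $g$ on the unit disk that omits $0$ and $1$ obeys
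\begin{equation}
\ln|g(w)|\leq\frac{1+|w|}{1-|w|}\left(7+\ln^+|g(0)|\right) .
\end{equation}
Mapping the disk to the half-plane and using reflection, we find $\ln^+|H|\leq C(1+|s|)^2/|\im s|$, in units where $m=1$. Now consider the square with corners $\pm R$ and $\pm iR$. On the two sides that meet at $\pm R$ we have $\re(R\mp s)^{-1}=1/(2|\im s|)$, and both real parts are positive inside the square. Therefore
\begin{equation}
H(s)\,\exp\left[-2C(1+R)^2\left(\frac1{R-s}+\frac1{R+s}\right)\right]
\end{equation}
has modulus at most one on the boundary and tends to zero at $\pm R$. The maximum principle gives $\ln^+|H|=O(R)$ for $|s|\leq R/2$. So $H$ has finite order, and the first argument gives a contradiction. At most one coupling can therefore be free of poles.

Near a simple pole we write $D\simeq r_a/(M_a^2-s)$, and we let $\bar a$ label the conjugate pole. A multiple pole is obtained from a simple one by differentiating with respect to its position. In that case $r_a$ stands for a nonzero polynomial in $\partial/\partial M_a^2$, acting on everything to its right. The identities used below are holomorphic in the masses and may be differentiated, so they cover multiple poles as well.

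\section{Unitarity}\label{sec:unitarity}

\subsection{Partial Waves}

Let $T=\sum_\ell(2\ell+1)T_\ell P_\ell(\cos\theta)$ be the elastic amplitude in the normalized singlet state. It equals $N$ times the amplitude in which the two incoming flavor indices are contracted with each other, plus the two crossed amplitudes. At leading order $T=-D(s)$, which is pure $s$-wave. We show here that for $\ell\geq2$ the next order reduces to a box diagram.

Regard each $\phi$ line as a vertex of a graph whose edges are dressed $\sigma$ propagators. A closed line carries a factor of $N$ and meets at least three edges, since tadpoles have been canceled and bubbles summed. A connected graph with $j+1$ open lines and $L$ independent cycles is then of order $N^{-j-L}$.

At order $1/N$, the crossed amplitudes contribute $-[D(t)+D(u)]/N$ to $T$, which is real in the physical region. The other contributions have $j=1$ and $L=1$. If removing one edge separates the two open lines, the graph is independent of the scattering angle. This includes all self-energy, vertex and tadpole corrections, and the renormalization of the mass and residue. Otherwise both open lines lie on the cycle. No closed line can then appear, since its third edge would lead to a tree ending in a canceled tadpole. Only the direct and crossed boxes remain.

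Let the incoming momenta be $(E/2,\pm\vec q\,)$ and the $\sigma$ momenta $(E/2\pm k^0,\pm\vec k\,)$. Write $q=|\vec q\,|$ and $k=|\vec k|$. For even $\ell\geq2$ we obtain
\begin{equation}
\im T_\ell=\frac1N\,\im B_\ell+O(N^{-2})\, ,
\end{equation}
with
\begin{align}
B_\ell&=\frac1{4\pi^2}\int_0^\infty k^2dk\int_{-i\infty}^{i\infty}\frac{dk^0}{2\pi i}\,D(s_+)\,D(s_-)\,V_\ell(k^0,k)^2\, ,\label{eq:box}\\
V_\ell(k^0,k)&=\int_{-1}^1dc\,P_\ell(c)\,G\big(k^2+q^2-2kqc-(k^0)^2\big)\, ,
\end{align}
and $s_\pm=(E/2\pm k^0)^2-k^2$. For imaginary $E$, Eq.~(\ref{eq:box}) is the Euclidean diagram. We define the physical amplitude by keeping $q>0$ fixed and continuing $E$ from a neighborhood of zero, just above the real axis, to its on-shell value $E_q=2\sqrt{q^2+m^2}$.

Next consider the sum over intermediate states in the optical theorem. An amplitude with $2j$ final particles is $O(N^{-j})$. The flavor sum in its square has at most $j+2$ index loops, and the singlet normalization supplies $1/N$, so these states contribute $O(N^{1-j})$. For $\ell\geq2$ the two-particle term is proportional to $|T_\ell|^2=O(N^{-2})$. Only four-particle states remain at order $1/N$.

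For them, the maximal number of index loops requires that the incoming particles share one $\phi$ line and that the final particles be paired identically in both amplitudes. Graphs in which the incoming line meets a single edge are pure $s$-wave. What is left is the production of two $\sigma$ lines, each of which turns into a pair, with partial-wave amplitude $D(s_+)D(s_-)V_\ell/N^2$. The symmetry factor is $3/4!$, and the phase space is
\begin{equation}
\frac{ds_+}{2\pi}\,\frac{ds_-}{2\pi}\,\frac{k}{4\pi E}\,\frac{\beta(s_+)}{8\pi}\,\frac{\beta(s_-)}{8\pi}\, .
\end{equation}
Using Eq.~(\ref{eq:rho}), the optical theorem at order $1/N$ is the statement that
\begin{equation}
\Delta_\ell\equiv\im B_\ell-\frac1{16\pi E}\int_{\sqrt{s_+}+\sqrt{s_-}\leq E}ds_+\,ds_-\,k\,\rho(s_+)\,\rho(s_-)\,V_\ell^2
\label{eq:delta}
\end{equation}
vanishes. Since $S_\ell=1+i\beta T_\ell/16\pi$, the probabilities of all physical final states add up to $1-\beta\Delta_\ell/(8\pi N)$ at this order.

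\subsection{The Physical Cut}

We now carry out the continuation. Define
\begin{equation}
\omega_a=\sqrt{k^2+M_a^2}\, ,\qquad\Omega=\sqrt{k^2+4m^2}\, ,\qquad w=\sqrt{(k-q)^2+m^2}\, .
\end{equation}
As a function of $k^0$, the integrand of Eq.~(\ref{eq:box}) is even. It has poles at $\pm E/2\pm\omega_a$, horizontal cuts running outward from $\pm E/2\pm\Omega$, and the cuts of $V_\ell$ at real $|k^0|\geq w$.

Only the finitely many poles with $\re M_a\leq E_q+2m$ will matter. Choose $K$ so large that $\Omega$ and all $\re\omega_a$ exceed $E_q+m$ for $k\geq K$. In that range of $k$ no singularity reaches the contour. The integral converges by (b) and Eq.~(\ref{eq:decay}), and it is real for real $E$ because $s_-=s_+^*$.

For $k\leq K$, choose $\epsilon>0$ so small that $|\im\omega_a|>2\epsilon$ for the poles that matter, and that
\begin{equation}
2\epsilon<\min\left(m,\ \sqrt{q^2+9m^2}-\sqrt{q^2+m^2}\right) .
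\label{eq:eps}
\end{equation}
We work in the rectangle $-\epsilon<\re E<E_q+\epsilon$, $|\im E|<\epsilon$. We split the $k^0$ integral at $\pm i\epsilon$ into an inner part $J_{\rm in}$ and an outer part $J_{\rm out}$. The inner part meets only cuts, and the outer part meets only poles.

For $\im E>0$ we take the inner contour through the points
\begin{equation}
-i\epsilon\ \to\ -h-i\epsilon\ \to\ -h\ \to\ h\ \to\ h+i\epsilon\ \to\ i\epsilon\, ,\qquad h=\max(0,\re E/2-\Omega)+\epsilon\, .
\end{equation}
It passes between the two cuts that move toward each other. It avoids the other two cuts of $D$ because $h<\Omega+\re E/2$. It avoids the cuts of $V_\ell$ because the inequality $\Omega+w\geq\sqrt{q^2+9m^2}$ and Eq.~(\ref{eq:eps}) give $h<w$. For small $E$ it can be deformed to the original contour, so it provides the continuation.

Now let $\im E\to0^+$, and use evenness to keep only the right half of the contour. On the segment $[0,h]$ both propagators are evaluated above their cuts. The path from $h$ to $i\epsilon$ can be pushed onto the upper side of the real axis and onto the imaginary axis. On the upper side of the real axis, $s_+$ lies above its cut and $s_-$ lies below. Hence
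\begin{equation}
J_{\rm in}=2\int_0^hdk^0\,\rho(s_-)\,D(s_++i0)\,V_\ell^2+\frac1\pi\int_0^\epsilon du\,\Big[|D(s_+)|^2\,V_\ell^2\Big]_{k^0=iu}\, .
\end{equation}
Since $V_\ell$ is real in both terms,
\begin{equation}
\im J_{\rm in}=\pi\int_{-h}^hdk^0\,\rho(s_+)\,\rho(s_-)\,V_\ell^2\, .
\end{equation}
We integrate with the measure $k^2dk/4\pi^2$ and use $ds_+ds_-=4kE\,dk^0dk$. The result is exactly the four-particle term in Eq.~(\ref{eq:delta}). Thus $\Delta_\ell$ is the imaginary part of the outer contribution alone.

\subsection{Pole Pairs}

Locally in $E$ and $k$, the function $J_{\rm out}$ is an integral along a fixed contour plus the residues of the poles that have crossed that contour. It is therefore meromorphic in $E$, with poles only where two poles of the integrand pinch the contour. This happens when $E/2-\omega_a=\omega_b-E/2$. Within our rectangle, it requires $\im M_a$ and $\im M_b$ to have opposite signs.

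Evaluating the residue, we find that the outer contribution to $B_\ell$ is $B_{\rm reg}+\sum I_{ab}$. The sum runs over ordered pairs of this kind, and
\begin{equation}
I_{ab}(E)=r_ar_b\int_0^K\frac{k^2dk}{4\pi^2}\,\frac{V_\ell\big(\frac{\omega_b-\omega_a}2,k\big)^2}{4\omega_a\omega_b\,(\omega_a+\omega_b-E)}\, .
\label{eq:iab}
\end{equation}
The numerator is regular because $\omega_b-\omega_a$ is not real. The remainder $B_{\rm reg}$ is holomorphic in the whole rectangle. It is real for small real $E$, and hence for all real $E$ there.

The denominator of Eq.~(\ref{eq:iab}) vanishes on the curve $E=\omega_a(k)+\omega_b(k)$. On this curve $k$ and $(\omega_b-\omega_a)/2$ take the values
\begin{equation}
k_{ab}=\frac{\sqrt{\Lambda_{ab}(E^2)}}{2E}\, ,\qquad k^0_{ab}=\frac{M_b^2-M_a^2}{2E}\, ,
\end{equation}
where $\Lambda_{ab}(s)=[s-(M_a+M_b)^2][s-(M_a-M_b)^2]$. Continuing $I_{ab}$ across the curve adds $\pm2iU_{ab}$ to the integral, with
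\begin{equation}
U_{ab}(E)=r_ar_b\,\frac{k_{ab}\,V_\ell(k_{ab}^0,k_{ab})^2}{16\pi E}\, .
\end{equation}
To see where the curve meets the real axis, note that for real $E$
\begin{equation}
4\,\im k_{ab}^2=-2\,\im(M_a^2+M_b^2)+\frac{\im[(M_a^2-M_b^2)^2]}{E^2}\, .
\end{equation}
If $b=\bar a$, this vanishes identically and the curve runs along the real axis from $2\,\re M_a$. Otherwise it vanishes for at most one $E>0$, so the curve meets the real axis at most once, at an energy we call $E_{ab}$.

We must check that $U_{ab}$ can be continued along the real axis beyond these points. For $b=\bar a$ this is clear, since $k_{ab}$ is real and $k_{ab}^0$ is imaginary. For other pairs, $k_{ab}\neq0$ when $E>E_{ab}$. A singularity then requires the pole of $G$ to reach an endpoint $c=\pm1$, that is,
\begin{equation}
q=\pm k_{ab}\pm\sqrt{(k_{ab}^0)^2-m^2}\, .
\end{equation}
Because $k_{ab}^0$ is never real, these four functions of $E$ are analytic for $E>E_{ab}$ and are not real at $E_{ab}$. They take real values at only finitely many points of any bounded interval. We exclude the resulting discrete set of values of $q$.

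There are now two cases. If $M_a+M_b$ is not real, the continuation of $I_{ab}$ is holomorphic along the entire real segment. The sum $I_{ab}+I_{\bar a\bar b}$ is real near $E=0$, so it stays real and does not contribute to $\Delta_\ell$.

If $M_a+M_b=E_0$ is real, there is an endpoint singularity at $k=0$. Near it we write
\begin{equation}
\omega_a+\omega_b-E=(k^2-k_{ab}^2)\,v(k^2,E)\, ,
\end{equation}
where $v$ is holomorphic and equals $E/(2\omega_a\omega_b)$ at $k=k_{ab}$. The rest of the integrand is holomorphic in $k^2$. Using $\int_0^\infty dk/(k^2-k_{ab}^2)=i\pi/(2k_{ab})$ for $\im k_{ab}>0$, we obtain
\begin{equation}
I_{ab}=R_{ab}+iU_{ab}\, ,
\end{equation}
with $R_{ab}$ holomorphic at $E_0$.

Here $k_{ab}\simeq\sqrt{2M_aM_b/E_0}\,\sqrt{E-E_0+i0}$, and $\re(M_aM_b)>0$. Below $E_0$ we therefore have $k_{\bar a\bar b}=-k_{ab}^*$, which shows that $R_{ab}+R_{\bar a\bar b}$ is real. It remains real above $E_0$ by analyticity. Above $E_0$ we have instead $k_{\bar a\bar b}=k_{ab}^*$, so $U_{ab}+U_{\bar a\bar b}$ is real. Collecting terms gives the exact result
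\begin{equation}
\Delta_\ell(E)=\frac1{16\pi E}\sum_{(a,b):\ M_a+M_b\,\in\,(0,E)}r_ar_b\,k_{ab}\,V_\ell(k_{ab}^0,k_{ab})^2\, ,
\label{eq:main}
\end{equation}
where the sum is over ordered pairs whose total mass is real and less than $E$.

The smallest real total mass is $E_*$. Below it the sum is empty and the optical theorem holds. Moreover, every $E_{ab}$ is strictly greater than $E_*$. This is because $\re(\omega_a+\omega_b)=E_*$ requires $k=0$ and $\re M_a=\re M_b$, and a real sum then forces $b=\bar a$. Hence no value of $q$ is excluded up to some energy above $E_*$, and only conjugate pairs contribute in that range.

The poles are simple for all but countably many $\lambda$, since $\Sigma$ has countably many critical values. When the poles are simple and only conjugate pairs contribute, Eq.~(\ref{eq:main}) becomes
\begin{equation}
\Delta_\ell=\frac1{8\pi E}\sum_{\substack{\im M_a>0\\ 2\,\re M_a<E}}|r_a|^2\,k_{a\bar a}\left[\int_{-1}^1dc\,P_\ell(c)\,G\!\left(\frac{E^2}2-\re M_a^2-m^2-2k_{a\bar a}qc\right)\right]^2 .
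\label{eq:pos}
\end{equation}
Every term is nonnegative, so the violation is a loss of probability.

\subsection{Absence of Cancellations}

It remains to show that Eq.~(\ref{eq:main}) does not vanish. Put the external particles on shell, so that $q^2=s/4-m^2$ with $s=E^2$. The excluded energies and the thresholds form a discrete set. Consider an open interval between neighboring points of this set, lying above $\max(2m,E_*)$. The sum is analytic there and contains at least one pair. We show that it cannot vanish identically.

Let $A=(s-M_a^2-M_b^2)/2$ and $y=A/(2k_{ab}q)$. The function $G$ equals $1/(z+m^2)$ plus an entire function. For even $\ell$ it follows that
\begin{equation}
V_\ell=\frac{P_\ell(y)}{2k_{ab}q}\,\ln\frac{A+2k_{ab}q}{A-2k_{ab}q}+\left(\mbox{a single-valued meromorphic function of }s\neq0\right) .
\end{equation}
A short calculation gives
\begin{equation}
A^2-4k_{ab}^2q^2=M_a^2M_b^2+\frac{m^2\Lambda_{ab}(s)}s\, .
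\end{equation}
As $s\to\infty$, one of the factors $A\pm2k_{ab}q$ therefore behaves like $s$, and the other tends to $m^2$.

Continue $\Delta_\ell$ from the interval to large $|s|$, avoiding its finitely many singular points, and then go $j$ times around a large circle. Each logarithm changes by $\pm2\pi ij$, while $k_{ab}q$ and $k_{ab}/E$ return to their initial values. The result is a quadratic polynomial in $j$. If $\Delta_\ell$ vanished on the interval, the coefficient of $j^2$ would vanish too:
\begin{equation}
\sum_{\{a,b\}}r_ar_b\,\frac{P_\ell(y)^2}{\sqrt{\Lambda_{ab}(s)}}=0\, ,
\label{eq:indep}
\end{equation}
for some choice of the signs of the roots. We have combined the two orderings of each pair, which contribute equally.

Each term in Eq.~(\ref{eq:indep}) is a rational function of $s$ times $\sqrt{\Lambda_{ab}}$. For simple poles this rational function is clearly nonzero. For multiple poles, consider the point $s=(M_a+M_b)^2$, where $A=M_aM_b\neq0$ and $\partial\Lambda_{ab}/\partial M_a^2=-4M_b(M_a+M_b)\neq0$, and similarly for $b$. Each mass derivative strengthens the singularity at that point by one power of $\Lambda_{ab}$, so the highest derivatives cannot be canceled by the others.

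The polynomials $\Lambda_{ab}$ are monic and have distinct roots. They differ for different unordered pairs, since $\Lambda_{ab}$ determines $M_a^2+M_b^2$ and $(M_a^2-M_b^2)^2$. Square roots of distinct monic square-free polynomials are linearly independent over the rational functions, so Eq.~(\ref{eq:indep}) is impossible. Thus $\Delta_\ell$ has only isolated zeros in each interval. This completes the proof of the result stated in Sec.~\ref{sec:intro}.

\section{Weak Coupling}\label{sec:weak}

By property (b), $\lambda|\Sigma|<1$ on any given $\Pi_x$ once $\lambda$ is small enough. Hence $E_*\to\infty$ as $\lambda\to0$. At fixed energy, $\Delta_\ell$ is exactly zero for all sufficiently small $\lambda$, in agreement with the perturbative theorems~\cite{ae,ps,bm,ct}.

The amplitude that we have studied is nevertheless determined by perturbation theory. For $2m<E<4m$, the original contour in Eq.~(\ref{eq:box}) has $s_\pm\in\Pi_{2m}$. If $\lambda\Sigma(4m^2)<1$, property (c) shows that the expansion of $B_\ell$ in powers of $\lambda$ converges there. Our contours also stay a finite distance from the singularities of $V_\ell$, so $B_\ell$ is holomorphic in $q$ near the positive axis, up to an energy above $E_*$. The on-shell amplitude in this range is therefore the unique continuation, just above the real $E$ axis, of the sum of the perturbation series. No amplitude with this standard analyticity can both agree with that sum and be unitary.

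We now show that $E_*$ grows very slowly. Take Eq.~(\ref{eq:exp}) with $n\geq2$, which includes all the form factors of Ref.~\cite{carone}. The maximum that defines ${\cal F}(x)$ lies on the boundary $z=(x/\sin\theta)^2e^{\pm2i\theta}$, with $0<\theta\leq\pi/2$. The function $-\cos(2n\theta)/\sin^{2n}\theta$ is stationary where $\cos[(2n-1)\theta]=0$, and its values there are $\pm\sin^{1-2n}\theta$. Hence
\begin{equation}
\ln{\cal F}(x)=\eta\gamma\,x^{2n}+\mbox{const}\, ,\qquad\gamma=\sin^{1-2n}\theta_n\, ,\qquad\theta_n=\frac\pi{4n-2}\, .
\label{eq:calf}
\end{equation}
Define $X$ by $\eta\gamma X^{2n}=\ln(1/\lambda)$. For any $\xi>0$, Eq.~(\ref{eq:bound}) shows that $\lambda\Sigma\to0$ uniformly on $\Pi_{(1-\xi)X}$ as $\lambda\to0$. Thus $E_*>2(1-\xi)X$ for small $\lambda$.

For the opposite inequality we use the fact, proved in the Appendix, that this growth is attained:
\begin{equation}
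\ln|\Sigma(E_x^2)|\simeq\eta\gamma\,x^{2n}\quad\mbox{as }x\to\infty\, ,\qquad E_x=m+(x-m)(1+i\cot\theta_n)\, .
\label{eq:growth}
\end{equation}
Suppose that $E_*>2(1+2\xi)X$ along a sequence $\lambda\to0$. Then the functions
\begin{equation}
u_\lambda(\zeta)=\frac{\ln|1+\lambda\Sigma(X^2\zeta^2)|}{\ln(1/\lambda)}
\end{equation}
are harmonic in the half-strip $0<\re\zeta<1+2\xi$, $\im\zeta>0$. By Eq.~(\ref{eq:bound}) they are uniformly bounded above, and they tend to zero for $\re\zeta<1$. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function, which must vanish identically. But Eq.~(\ref{eq:growth}) with $x=(1+\xi)X$ shows that the limit equals $(1+\xi)^{2n}-1>0$ at $\zeta=(1+\xi)(1+i\cot\theta_n)$. This contradiction proves that, at fixed $m$ and $\eta$,
\begin{equation}
E_*=2\left[\frac{\ln(1/\lambda)}{\gamma\,\eta}\right]^{1/2n}\big(1+o(1)\big)\qquad\mbox{as }\lambda\to0\, .
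\end{equation}
For $n=2$ we have $\gamma=8$, and $E_*\simeq[2\ln(1/\lambda)/\eta]^{1/4}$.

\section{Conclusions}\label{sec:conc}

We have extended the analysis of the Euclidean nonlocal O($N$) model by one order in $1/N$, keeping all orders in the coupling, and found that unitarity does not survive. The self-energy must have the usual two-particle cut and must also vanish at large Euclidean momentum. These two requirements force complex poles into the dressed auxiliary-field propagator. At the next order the poles appear in pairs, and they add to the imaginary part of the singlet partial waves a term, Eq.~(\ref{eq:main}), that no physical state accounts for. For exponential form factors, the onset exceeds the nonlocality scale by only a small power of $\ln(1/\lambda)$.

Our result concerns the coefficients of the $1/N$ expansion; we have not constructed the theory at finite $N$. For form factors of infinite order, we have not excluded a single exceptional coupling. One may try to restore the optical theorem with a nonanalytic prescription~\cite{clop,ap}, or by admitting the pairs as states~\cite{holdom}. Both are remedies devised for theories with complex ghosts, which entire form factors were meant to avoid.

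\appendix
\section{Estimates for the Self-Energy}

Here we prove properties (a)--(c) and Eq.~(\ref{eq:growth}). Let $\omega=\sqrt{k^2+m^2}$ and define
\begin{equation}
\hat G(\tau,k)=\int\frac{du}{2\pi}\,e^{iu\tau}\,G(u^2+k^2)=\frac{e^{-\omega|\tau|}}{2\omega}+g(\tau,k)\, .
\end{equation}
The function $g$ is real, bounded and even in $\tau$. It is the transform of the entire function $\tilde g(z)=[F(z)-1]/(z+m^2)$. For $|\re E|\leq2m$,
\begin{equation}
\Sigma(E^2)=\int\frac{d^3k}{(2\pi)^3}\int_0^\infty d\tau\,\cosh(E\tau)\,\hat G(\tau,k)^2\, .
\label{eq:mixed}
\end{equation}
Property (c) follows from this formula and from the positivity of the Euclidean integrand.

For $\tau\geq0$, shift the $u$ contour to $\im u=y>0$. On the new contour $-z\in\Pi_y$, and Eq.~(\ref{eq:decay}) gives $|F(z)|\leq C_y{\cal F}(y)\,(1+|\re u|^2+k^2)^{-2}$. Also $|z+m^2|\geq m^2$ if $|y-\omega|\geq m$. The pole at $u=i\omega$ is crossed if $y>\omega$, and it gives exactly $e^{-\omega\tau}/2\omega$. Therefore
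\begin{equation}
\frac{C_y\,{\cal F}(y)\,e^{-y\tau}}{(1+k)^3}\ \geq\ \begin{cases}|g(\tau,k)| & \mbox{if }y\geq\omega+m\, ,\\ |\hat G(\tau,k)| & \mbox{if }y\leq\omega-m\, .\end{cases}
\label{eq:shift}
\end{equation}

Fix $x>0$ and set $y_0=x/2+2m$. For $\omega\leq y_0$, expand $\hat G^2$ in Eq.~(\ref{eq:mixed}) and integrate the term $e^{-2\omega\tau}/4\omega^2$ explicitly. This gives
\begin{equation}
\Sigma(s)=\frac1{32\pi^2}\int_{4m^2}^{(x+4m)^2}\frac{\beta(t)\,dt}{t-s}+Y+Z\, .
\label{eq:split}
\end{equation}
Here $Y$ comes from the cross term $e^{-\omega\tau}g/\omega$. The term $Z$ collects $g^2$ for $\omega\leq y_0$ and $\hat G^2$ for $\omega>y_0$.

We apply Eq.~(\ref{eq:shift}) with $y=x+3m$ in $Y$, and with $y=y_0+m$ and $y=y_0-m$ in the two parts of $Z$. Every term then decays at least like $e^{-(x+2m)\tau}$. So $Y$ and $Z$ are even and holomorphic in $E$ for $|\re E|<x+2m$, and on $\Pi_x$
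\begin{equation}
|Y|\leq C_x\,{\cal F}(x+3m)\, ,\qquad|Z|\leq C_x\,{\cal F}(x/2+3m)^2\, .
\end{equation}
Both tend to zero as $|\im E|\to\infty$, uniformly for $|\re E|\leq x$, by the Riemann-Lebesgue lemma. On $\Pi_x$, the first term in Eq.~(\ref{eq:split}) is bounded by $C_x$, vanishes at infinity, and has the same discontinuity as $\Sigma_0$. Since $x$ is arbitrary, (a) and (b) follow.

Finally, take Eq.~(\ref{eq:exp}) with $n\geq2$, and set $E=E_x$ with $x\geq6m$. For any complex $\nu$,
\begin{equation}
\int_{-\infty}^\infty d\tau\,e^{\nu\tau}g(\tau,k)=\tilde g(k^2-\nu^2)\, .
\end{equation}
We use this in $Y$ with $\nu=E-\omega$, noting that $\re\nu\geq m$. The leftover integrals contain only decaying exponentials and are bounded, so
\begin{equation}
Y=\frac1{4\pi^2}\int_m^{y_0}d\omega\,\frac{k\,F(z_\omega)}{E\,(2\omega-E)}+O(C_x)\, ,\qquad z_\omega=-(E-m)^2+2E(\omega-m)\, .
\end{equation}

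Our choice of $E_x$ gives $z_m=[(x-m)/\sin\theta_n]^2e^{-2i\theta_n}$, so $|F(z_m)|={\cal F}(x-m)$. Put $\kappa=2n\eta\gamma(x-m)^{2n-1}$ and $\omega=m+t/\kappa$. As $x\to\infty$ at fixed $t$, expanding the exponent and using $(2n-1)\theta_n=\pi/2$ gives $F(z_\omega)/F(z_m)\to e^{-t}$. Since $-z_\omega\in\Pi_{x-\omega}$, Eq.~(\ref{eq:calf}) bounds the modulus of this ratio by $e^{-t/2n}$ over the whole range. Dominated convergence then yields
\begin{equation}
Y\simeq-\frac{\sqrt{2m}\;\Gamma(3/2)}{4\pi^2E^2\kappa^{3/2}}\,F(z_m)\, .
\end{equation}
The logarithm of the bound on $Z$ is asymptotic to $2^{1-2n}\eta\gamma x^{2n}$, so $Y$ dominates Eq.~(\ref{eq:split}). This proves Eq.~(\ref{eq:growth}).

\begin{thebibliography}{99}
\bibitem{lw} T.~D.~Lee and G.~C.~Wick, Nucl.\ Phys.\ B {\bf 9}, 209 (1969).
\bibitem{clop} R.~E.~Cutkosky, P.~V.~Landshoff, D.~I.~Olive and J.~C.~Polkinghorne, Nucl.\ Phys.\ B {\bf 12}, 281 (1969).
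\bibitem{tomb} E.~T.~Tomboulis, arXiv:hep-th/9702146.
\bibitem{bo} T.~Biswas and N.~Okada, Nucl.\ Phys.\ B {\bf 898}, 113 (2015).
\bibitem{carone} C.~D.~Carone, ``Unitarity and microscopic acausality in a nonlocal theory,'' arXiv:1605.02030.
\bibitem{gow} B.~Grinstein, D.~O'Connell and M.~B.~Wise, arXiv:0805.2156.
\bibitem{ae} V.~A.~Alebastrov and G.~V.~Efimov, Commun.\ Math.\ Phys.\ {\bf 31}, 1 (1973).
\bibitem{ps} R.~Pius and A.~Sen, JHEP {\bf 10}, 024 (2016), arXiv:1604.01783.
\bibitem{bm} F.~Briscese and L.~Modesto, Phys.\ Rev.\ D {\bf 99}, 104043 (2019), arXiv:1803.08827.
\bibitem{ct} P.~Chin and E.~T.~Tomboulis, JHEP {\bf 06}, 014 (2018), arXiv:1803.08899.
\bibitem{bm2} F.~Briscese and L.~Modesto, arXiv:2103.00353.
\bibitem{kt} A.~S.~Koshelev and A.~Tokareva, arXiv:2103.01945.
\bibitem{buon} L.~Buoninfante, arXiv:2205.15348.
\bibitem{shapiro} I.~L.~Shapiro, arXiv:1502.00106.
\bibitem{brng} W.~Broniowski, G.~Ripka, E.~N.~Nikolov and K.~Goeke, arXiv:hep-ph/9509363.
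\bibitem{blm} L.~Buoninfante, G.~Lambiase and A.~Mazumdar, Nucl.\ Phys.\ B {\bf 944}, 114646 (2019), arXiv:1805.03559.
\bibitem{pb} R.~S.~Plant and M.~C.~Birse, arXiv:hep-ph/9705372; arXiv:hep-ph/0007340.
\bibitem{ip} L.~Baulieu {\em et al.}, Phys.\ Rev.\ D {\bf 82}, 025021 (2010); D.~Dudal and M.~S.~Guimaraes, arXiv:1012.1440.
\bibitem{kk} J.~Kubo and T.~Kugo, arXiv:2308.09006.
\bibitem{abcm} D.~Anselmi, F.~Briscese, G.~Calcagni and L.~Modesto, arXiv:2503.01841.
\bibitem{strumia} A.~Strumia, arXiv:2612.45415.
\bibitem{omnes} R.~Omn\`es, Nuovo Cim.\ {\bf 8}, 316 (1958).
\bibitem{ahlfors} L.~V.~Ahlfors, Trans.\ Am.\ Math.\ Soc.\ {\bf 43}, 359 (1938).
\bibitem{ap} D.~Anselmi and M.~Piva, JHEP {\bf 06}, 066 (2017), arXiv:1703.04584.
\bibitem{holdom} B.~Holdom, arXiv:2609.04342.
\end{thebibliography}

\end{document}
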